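\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\hd}{h_{\mathrm{dim}}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Dimensional Entropy of Sofic Group Actions]{Dimensional Entropy of Sofic Group Actions\\ over Stable Sets and Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhang asked whether the fibre entropy formula for amenable group actions extends to sofic groups. We answer this question with three main results.
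\begin{enumerate}
\item For every sofic group, relative entropy and topological conditional entropy are bounded by Bowen's dimensional entropy of fibres and of stable sets, up to an explicit constant attached to the averaging sets (Theorem~\ref{thmA}). The constant is $1$ whenever the pointwise ergodic theorem holds along these sets. The bound for a fixed partition is optimal for every sofic approximation and every sequence of sets.
\item A subshift over the free group of rank $r$ has sofic entropy at most $r$ times its Hausdorff dimension, and the factor $r$ is sharp (Theorem~\ref{thmB}).
\item The reverse inequality fails for every non-amenable sofic group, and no quantity computed from the Bowen metrics of the fibres can restore the formula (Theorem~\ref{thmC}).
\end{enumerate}
The proofs use no covering lemma. For amenable groups they remove the growth condition from the formulae of He and Zhang.
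\end{abstract}

\maketitle

\section{Introduction}

Entropy and dimension often measure the same thing. Furstenberg \cite{Fur} showed that the Hausdorff dimension of a one-sided subshift is proportional to its topological entropy, and Bowen \cite{Bow73} built on this analogy a dimensional entropy $\hd$ for arbitrary subsets of a dynamical system. Simpson \cite{Sim} extended Furstenberg's equality to $\mathbb Z^d$ and asked about wider classes of groups. Amenable groups were treated in \cite{ZC,DZ}.

Recently He and Zhang \cite[Theorems 1.1 and 1.3]{HZ} proved two relative versions. Let $G$ be a countably infinite amenable group, and let $\{F_n\}$ be a tempered F\o lner sequence with $|F_n|/\log n\to\infty$. Then, for every factor map $\pi:(X,G)\to(Y,G)$,
\begin{equation}\label{amenable}
h_{\mathrm{top}}(G,X|\pi)=\sup_{y\in Y}\hd(\pi^{-1}(y),\{F_n\}),\qquad
h^*(X,G)=\lim_{\varepsilon\to0}\sup_{x\in X}\hd(\Gamma_\varepsilon(x),\{F_n\}).
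\end{equation}
Here $h^*$ is the topological conditional entropy and
\[
\Gamma_\varepsilon(x)=\{x'\in X: d(gx,gx')\le\varepsilon\ \text{for all } g\in G\}
\]
is the \emph{$\varepsilon$-stable set} of $x$. As reported in \cite{HZ}, the first formula was found independently by Dou, Wang and Zhou. The proofs in \cite{HZ} rest on Lindenstrauss's covering lemma \cite{Lin}, which needs amenability, and \cite[Question 1.5]{HZ} asks whether the method or the fibre formula survives for the sofic entropy of L.~Bowen \cite{Bow10} and Kerr and Li \cite{KL}.

Throughout, $G$ is a countably infinite group with identity $e$ and a sofic approximation $\Sigma=\{\sigma_i:G\to\operatorname{Sym}(V_i)\}$. It acts by homeomorphisms on a compact metric space $(X,d)$. By $\{F_n\}$ we mean any sequence of non-empty finite subsets of $G$ with $|F_n|\to\infty$. We write $h_\Sigma(X)$, $h_\Sigma(X|\pi)$ and $h^*_\Sigma(X)$ for the sofic topological, relative and conditional entropies, whose definitions are recalled in Section~\ref{prelim}.

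Our answer has three parts.
\begin{enumerate}
\item The difficult inequality ``$\le$'' in \eqref{amenable} has a version for all sofic groups, with an explicit constant.
\item For balls in free groups this constant can be computed, which gives a sharp non-amenable form of the Furstenberg--Simpson theorem.
\item The easy inequality ``$\ge$'' in \eqref{amenable} is the one that requires amenability.
\end{enumerate}

\subsection*{Statements of the main results and strategy}

Let $M>0$, let $f_i:V_i\to[0,M]$ be random functions, and let $v$ be a uniform point of $V_i$ independent of $f_i$. A limit in law of $(f_i(\sigma_{i,g}v))_{g\in G}$, along a subsequence of the indices $i$, will be called a \emph{$\Sigma$-process}. It is a bounded non-negative stationary process $f=(f(g))_{g\in G}$. Put
\begin{equation}\label{kappa}
A_nf=\frac1{|F_n|}\sum_{g\in F_n}f(g),\qquad
\kappa=\kappa(\Sigma,\{F_n\})=\inf_f\ \frac{\esssup\ \liminf_{n}A_nf}{\E f(e)},
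\end{equation}
where the infimum runs over all $\Sigma$-processes with $\E f(e)>0$.

Constant processes show that $0\le\kappa\le1$. If the averages along $\{F_n\}$ of bounded functions converge almost everywhere in all probability-preserving actions, then $\kappa=1$ for every $\Sigma$. This covers tempered F\o lner sequences \cite{Lin} and, as shown in Section~\ref{secB}, balls of even radius in free groups.

\begin{theorem}\label{thmA}
Let $\pi:(X,G)\to(Y,G)$ be a factor map. If $\kappa>0$, then
\begin{align}
\kappa\, h_\Sigma(X|\pi)&\le\sup_{y\in Y}\hd(\pi^{-1}(y),\{F_n\}),\label{A1}\\
\kappa\, h^*_\Sigma(X)&\le\lim_{\varepsilon\to0}\sup_{x\in X}\hd(\Gamma_\varepsilon(x),\{F_n\}),\label{A2}
\end{align}
and, for every finite clopen partition $\alpha$ of $X$,
\begin{equation}\label{A3}
\kappa\, h_\Sigma(\alpha|\pi)\le\sup_{y\in Y}\hd(\pi^{-1}(y),\alpha,\{F_n\}).
\end{equation}
Whether or not $\kappa$ is positive, \eqref{A3} is optimal: for every $\kappa'>\kappa$ it fails, with $\kappa'$ in place of $\kappa$, for some factor map between subshifts and the partition by the symbol at $e$.
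\end{theorem}

\begin{cor}\label{corA}
\begin{enumerate}
\item If $G$ is amenable, then \eqref{amenable} holds along every tempered F\o lner sequence, with no growth condition.
\item Let $G$ be any sofic group. If every fibre of $\pi$ is countable, then $h_\Sigma(X|\pi)\le0$ and $h_\Sigma(X)\le h_\Sigma(Y)$. If, for some $\varepsilon>0$, every $\varepsilon$-stable set is countable, then $h^*_\Sigma(X)\le0$.
\end{enumerate}
\end{cor}

Now let $G$ be free of rank $r\ge2$, and let $B_n$ be the ball of radius $n$ for a free generating set. As in \cite{Sim}, two distinct points of $A^G$ are put at distance $\exp(-|B_n|)$, where $B_n$ is the largest ball on which they agree ($B_{-1}=\emptyset$). We write $\dim_H$ for the resulting Hausdorff dimension.

\begin{theorem}\label{thmB}
Let $G$ be free of rank $r\ge2$. For every sofic approximation $\Sigma$ one has $\kappa(\Sigma,\{B_{2n}\})=1$ and $\kappa(\Sigma,\{B_n\})\ge1/r$. Every subshift $X\subset A^G$ satisfies
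\[
h_\Sigma(X)\le r\,\dim_HX.
\]
Equality holds for some $\Sigma$ and some subshift of finite type with positive entropy.
\end{theorem}

Call subsets $E$ and $E'$ of two $G$-spaces \emph{Bowen isometric} if there is a bijection $\Theta:E\to E'$ with $d'(g\Theta x,g\Theta x')=d(gx,gx')$ for all $x,x'\in E$ and $g\in G$. Such sets have the same dimensional, packing and topological entropies along every sequence $\{F_n\}$.

\begin{theorem}\label{thmC}
Suppose that $G$ is not amenable.
\begin{enumerate}
\item Let $\kappa>0$. If the left-hand side of \eqref{A1} or \eqref{A2} is positive, then the right-hand side is infinite.
\item There are factor maps $\pi_1,\pi_2$ with $h_\Sigma(X_1|\pi_1)>0=h_\Sigma(X_2|\pi_2)$ such that every fibre of either map is Bowen isometric to a fibre of the other.
\item For the free group of rank $3$ and a suitable $\Sigma$, there are two Bowen isometric subshifts of finite type with different positive sofic entropies.
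\end{enumerate}
\end{theorem}

In a non-amenable group the translates of $F_n$ cannot be expected to form an almost disjoint cover, and we do not look for one. Instead we order $V_i$, reveal a random microstate one coordinate at a time, and charge each coordinate with the information it brings. This spreads the sofic entropy over $V_i$ as a density, whose limit is a $\Sigma$-process. An elementary inequality (Lemma~\ref{info}) shows that an efficient cover of a fibre forces this density to have a small average over some $F_n$. This is the key Proposition~\ref{key}, from which all our bounds on sofic entropy follow.

\subsection*{Further comments}

The closest earlier results beyond amenable groups concern naive entropy, where one fixed finite set is used at all points. Burton \cite{Bur} proved that zero naive entropy forces non-positive sofic entropy. Seward \cite{Sew} obtained upper bounds for Rokhlin entropy, hence for sofic entropy, from linear orders and the chain rule. Our use of an order follows this line, and Lemma~\ref{info} is a pointwise form of the chain-rule proof of Shearer's inequality, obtained by a standard change of measure. The additional difficulty for dimensional entropy is that the set $F_n$ depends on the point being covered, and this is the source of the constant $\kappa$.

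Theorem~\ref{thmC}(1) is a dimensional counterpart of L.~Bowen's observation, recorded in \cite{Bur}, that naive measure entropy of a non-amenable group action is $0$ or $\infty$.

The proof of Theorem~\ref{thmA} uses finite probability spaces and compactness, but neither a variational principle nor a Shannon--McMillan--Breiman theorem. Ergodic theorems are needed only in the applications.

\subsection*{Two remaining problems}

The estimate in Theorem~\ref{thmB} uses the recursion between spheres in a free group. We have not obtained it for other word metrics.

\begin{question}
Is $\kappa>0$ for the balls of every sofic hyperbolic group? If so, what is the best constant?
\end{question}

\begin{question}
Does Theorem~\ref{thmC}(3) hold for every sofic approximation of a non-abelian free group?
\end{question}

\subsection*{Organization of the paper}
Section~\ref{prelim} contains the definitions and Lemma~\ref{info}. Section~\ref{secA} proves Proposition~\ref{key}, Theorem~\ref{thmA} and Corollary~\ref{corA}. Theorems~\ref{thmB} and \ref{thmC} are proved in Sections~\ref{secB} and \ref{secC}.

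\section{Preliminaries}\label{prelim}

\subsection{Sofic groups and microstates}

The sets $V_i$ are finite, and we assume, as we may, that $\sigma_{i,e}$ is the identity. For all $g,h\in G$, the proportion of $v\in V_i$ with $\sigma_{i,gh}v=\sigma_{i,g}\sigma_{i,h}v$ tends to $1$. If $g\ne h$, so does the proportion with $\sigma_{i,g}v\ne\sigma_{i,h}v$. We usually write $\sigma_g$ for $\sigma_{i,g}$.

For finite $K\subset G$ and $\delta>0$, let $\Map(K,\delta,\sigma_i)$ be the set of \emph{microstates}, that is, of maps $\varphi:V_i\to X$ such that
\[
|\{v\in V_i: d(\varphi(\sigma_gv),g\varphi(v))>\delta\}|\le\delta|V_i|\qquad\text{for all }g\in K.
\]
The shift action on $A^G$ is $(hx)(g)=x(gh)$.

\subsection{Various entropies}

All covers and partitions are finite. For a cover $\U$, let $N(\U,E)$ be the least number of members of $\U$ needed to cover $E$. For finite $F\subset G$ put $\U^F=\bigvee_{g\in F}g^{-1}\U$. The product cover of $X^{V_i}$ is denoted by $\U^{V_i}$.

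\subsubsection{Conditional and relative sofic entropy}
Following \cite{CZ}, for open covers $\U,\V$ of $X$ let
\[
h_\Sigma(\U|\V)=\inf_{K,\delta}\limsup_{i\to\infty}\frac1{|V_i|}\log\max_{W\in\V^{V_i}}N\big(\U^{V_i},\Map(K,\delta,\sigma_i)\cap W\big),
\]
with $\log0=-\infty$. Then
\[
h_\Sigma(X)=\sup_\U h_\Sigma(\U|\{X\}),\qquad h^*_\Sigma(X)=\inf_\V\sup_\U h_\Sigma(\U|\V).
\]
For a factor map $\pi$ put
\[
h_\Sigma(\U|\pi)=\inf_{\V}h_\Sigma(\U|\pi^{-1}\V),\qquad h_\Sigma(X|\pi)=\sup_\U h_\Sigma(\U|\pi),
\]
where now $\V$ runs over the open covers of $Y$. If $X$ is a subshift and $\alpha$ is the partition by the symbol at $e$, then $h_\Sigma(X)=h_\Sigma(\alpha|\{X\})$; see \cite{KL}.

\subsubsection{Dimensional entropy}
For $E\subset X$ and an open cover $\U$, the number $\hd(E,\U,\{F_n\})$ is the infimum of all $\lambda>0$ with the following property. For every $p\in\mathbb N$ and $\tau>0$, the set $E$ has a countable cover by sets $C_k\in\U^{F_{n_k}}$ with
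\[
n_k\ge p\quad\text{and}\quad\sum_k\exp(-\lambda|F_{n_k}|)<\tau.
\]
We put $\hd(E,\{F_n\})=\sup_\U\hd(E,\U,\{F_n\})$. For F\o lner sequences this is the definition in \cite{ZC,HZ}. Countable sets have dimensional entropy zero.

\subsection{An information inequality}

Let $V$ be a linearly ordered finite set, and let $a=(a(w))_{w\in V}$ be a random word over a finite alphabet $A$. Let
\[
I(w)=-\log\Prob\big(a(w)\ \big|\ (a(w'))_{w'<w}\big)
\]
be the information carried by the letter at $w$ given the earlier letters. By the chain rule, $\sum_wI(w)$ is minus the logarithm of the probability of the observed word.

\begin{lemma}\label{info}
\begin{enumerate}
\item For every $w\in V$ and $M>0$, one has $\E\max\{I(w)-M,0\}\le|A|\exp(-M)$.
\item For every $T\subset V$, $b\in A^T$ and $t\ge0$,
\[
\Prob\Big(a|_T=b\ \text{ and }\ \sum_{w\in T}I(w)\ge t\Big)\le\exp(-t).
\]
\end{enumerate}
\end{lemma}

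\begin{proof}
Given the earlier letters, the letters of conditional probability less than $\exp(-t)$ have total probability at most $|A|\exp(-t)$. So $\Prob(I(w)>t)\le|A|\exp(-t)$, and integrating over $t>M$ gives (1).

For (2), generate another word in increasing order of positions. At $w\in T$ write $b(w)$. At $w\notin T$ use the conditional law of $a(w)$ given the letters already written, chosen arbitrarily where it is undefined. Let $Q$ be the law of this word. If $c$ is a possible value of $a$ with $c|_T=b$, then
\[
\Prob(a=c)=Q(c)\exp\Big(-\sum_{w\in T}I(w)\Big),
\]
where $I$ is evaluated at $c$. Summing over those $c$ for which $\sum_{w\in T}I(w)\ge t$ proves (2).
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{secA}

Fibres and stable sets are the sections $R(x)=\{x':(x,x')\in R\}$ of the closed relations
\[
R_\pi=\{(x,x'):\pi(x)=\pi(x')\},\qquad R_\varepsilon=\{(x,x'):x'\in\Gamma_\varepsilon(x)\},
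\]
so we can treat them together.

\begin{prop}\label{key}
Suppose either that $R=R_\pi$ and $0<h<h_\Sigma(X|\pi)$, or that $R=R_\varepsilon$ for some $\varepsilon>0$ and $0<h<h^*_\Sigma(X)$. Then there are an open cover $\U$ of $X$ and a $\Sigma$-process $f$ with $\E f(e)\ge h$ such that, for every sequence $\{F_n\}$ and every non-empty finite $K\subset G$,
\begin{equation}\label{keyineq}
\liminf_{n\to\infty}\frac1{|F_n|}\sum_{g\in KF_n}f(g)\le\sup_{x\in X}\hd(R(x),\U^K,\{F_n\})\qquad\text{almost surely.}
\end{equation}
If $\alpha$ is a clopen partition, $R=R_\pi$ and $0<h<h_\Sigma(\alpha|\pi)$, then one may take $\U=\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: many microstates near one section.}
In the first case choose an open cover $\W$ and $h'>h$ with $h_\Sigma(\W|\pi)>h'$, and take open covers of $Y$ with diameters tending to $0$. In the second case fix an open cover $\V$ of $X$ of diameter at most $\varepsilon$, and choose $\W$ and $h'>h$ with $h_\Sigma(\W|\V)>h'$.

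By a diagonal choice we obtain, along a subsequence of the indices $i$, sets $T_i\subset X^{V_i}$ and elements $\psi_i\in T_i$ with the following properties.
\begin{enumerate}
\item[(a)] $T_i\subset\Map(K_i,\delta_i,\sigma_i)$, where $K_i\uparrow G$ and $\delta_i\to0$.
\item[(b)] $N(\W^{V_i},T_i)\ge\exp(h'|V_i|)$.
\item[(c)] For every open $O\supset R$, the proportion of $v\in V_i$ with $(\psi_i(v),\varphi(v))\notin O$ tends to $0$, uniformly in $\varphi\in T_i$.
\end{enumerate}
Let us verify (c). In the first case, the distance between $\pi\psi_i(v)$ and $\pi\varphi(v)$ tends to $0$ uniformly, and (c) follows by compactness. In the second case, $d(\psi_i(w),\varphi(w))\le\varepsilon$ for all $w$. Given a finite $L\subset G$ and $\delta>0$, property (a) then puts all but a vanishing proportion of the pairs $(\psi_i(v),\varphi(v))$ in
\[
\{(x,x'):d(gx,gx')\le\varepsilon+\delta\text{ for all }g\in L\}.
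\]
These closed sets decrease to $R_\varepsilon$, so one of them lies in $O$.

\smallskip
\emph{Step 2: from a cover to a partition.}
Write $\W=\{W_1,\dots,W_m\}$ and fix $h''\in(h,h')$. Choose first $M$ and then $\eta>0$ so that
\begin{equation}\label{loss}
h''-m\exp(-M)-M\eta\ge h.
\end{equation}
We shall find a Borel partition $\alpha$ with at most $m$ atoms, an open cover $\U$ and, along a further subsequence, finite sets $S_i\subset T_i$ such that:
\begin{enumerate}
\item[(d)] the elements of $S_i$ lie in distinct atoms of $\alpha^{V_i}$, and $|S_i|\ge\exp(h''|V_i|)$;
\item[(e)] $|\varphi^{-1}(D)|\le\eta|V_i|$ for all $\varphi\in S_i$, where $D$ is the union of those members of $\U$ which lie in no atom of $\alpha$.
\end{enumerate}
If $\W$ is a clopen partition, we take $\alpha=\U=\W$, so that $D=\emptyset$. This accounts for the last assertion of the proposition.

In general, let $u_1,\dots,u_m$ be a continuous partition of unity with $\{u_j>0\}\subset W_j$. Fix an integer $J\ge m/\eta$ and put $\gamma=1/((J+1)m)$. For $1\le l\le J$, let $\alpha_l$ partition $X$ according to the least $j$ with $u_j(x)>l\gamma$. Such a $j$ exists because $l\gamma<1/m$, and $\alpha_l$ refines $\W$.

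Choose $\U$ so that every $u_j$ oscillates by less than $\gamma/2$ on each of its members, and let $D_l$ be the set $D$ associated with $\alpha_l$. If $x\in D_l$, then $|u_j(x)-l\gamma|<\gamma/2$ for some $j$. Hence every point lies in at most $m$ of the sets $D_l$, and every $\varphi\in T_i$ satisfies $|\varphi^{-1}(D_l)|\le\eta|V_i|$ for some $l$.

By (b), there is a value of $l$ for which the microstates satisfying this inequality meet at least $J^{-1}\exp(h'|V_i|)$ atoms of $\alpha_l^{V_i}$. Pass to a subsequence on which this $l$ is constant. Since $|V_i|\to\infty$, we obtain (d) and (e) with $\alpha=\alpha_l$.

\smallskip
\emph{Step 3: the process.}
Order $V_i$ arbitrarily, and let $\varphi$ be uniformly distributed on $S_i$. Let $a(w)$ be the atom of $\alpha$ containing $\varphi(w)$, and let $I(w)$ be the information defined before Lemma~\ref{info}. By (d), $\sum_wI(w)=\log|S_i|$. Put
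\[
f_i(w)=\begin{cases}\min\{I(w),M\}&\text{if }\varphi(w)\notin D,\\ 0&\text{if }\varphi(w)\in D.\end{cases}
\]
By Lemma~\ref{info}(1), (e) and \eqref{loss}, the expected average of $f_i$ over $V_i$ is at least $h$. Along a further subsequence, the functions $f_i$ therefore define a $\Sigma$-process $f$ with $\E f(e)\ge h$.

\smallskip
\emph{Step 4: covers of the sections.}
Fix $\{F_n\}$ and $K$. Let $\lambda$ exceed the right-hand side of \eqref{keyineq}, and fix $p\in\mathbb N$ and $\tau>0$. A \emph{pattern} is a pair $(n,C)$ with $n\ge p$ and $C=(C_g)_{g\in KF_n}$, where each $C_g\in\U$. It defines the open set $[C]=\bigcap_gg^{-1}C_g$.

The cover $(\U^K)^{F_n}$ refines $\U^{KF_n}$, and $R(x)$ is compact. So for each $x\in X$ there is a finite family $\mathcal C_x$ of patterns with
\begin{equation}\label{cheap}
R(x)\subset\bigcup_{(n,C)\in\mathcal C_x}[C],\qquad\sum_{(n,C)\in\mathcal C_x}\exp(-\lambda|F_n|)<\tau.
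\end{equation}
Since $R$ is closed, the same union contains $R(z)$ for all $z$ in a closed neighbourhood of $x$. We thus obtain finitely many closed sets $Z_k$ covering $X$, and families $\mathcal C_k$ obeying the bound in \eqref{cheap}, such that $\mathcal C_k$ covers the compact set $R(Z_k)=\bigcup_{z\in Z_k}R(z)$.

For $\delta>0$, let $O_k^\delta$ be the set of $x'\in X$ for which some $(n,C)\in\mathcal C_k$ satisfies
\[
\operatorname{dist}(gx',X\setminus C_g)>\delta\qquad\text{for all }g\in KF_n.
\]
These open sets increase to $\bigcup_{(n,C)\in\mathcal C_k}[C]$ as $\delta\downarrow0$. Fix $\delta$ such that $R(Z_k)\subset O_k^\delta$ for every $k$. Then
\[
O=(X\times X)\setminus\bigcup_kZ_k\times(X\setminus O_k^\delta)
\]
is an open neighbourhood of $R$. Let $q$ be the largest $n$ occurring in the families $\mathcal C_k$, and let $L=\bigcup_{n\le q}KF_n$.

\smallskip
\emph{Step 5: the estimate.}
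For each $v\in V_i$ fix $k(v)$ with $\psi_i(v)\in Z_{k(v)}$. This choice does not depend on $\varphi$. Call $(\varphi,v)$ \emph{good} if
\begin{itemize}
\item the map $g\mapsto\sigma_gv$ is injective on $L$,
\item $(\psi_i(v),\varphi(v))\in O$, and
\item $d(\varphi(\sigma_gv),g\varphi(v))\le\delta$ for all $g\in L$.
\end{itemize}
By (a) and (c), a random pair is good with probability tending to $1$. For a good pair we have $\varphi(v)\in O^\delta_{k(v)}$, so there is $(n,C)\in\mathcal C_{k(v)}$ with
\begin{equation}\label{match}
\varphi(\sigma_gv)\in C_g\qquad\text{for all }g\in KF_n.
\end{equation}

Now fix $v$ at which $g\mapsto\sigma_gv$ is injective on $L$, and fix $(n,C)\in\mathcal C_{k(v)}$. Let $T$ be the set of points $\sigma_gv$, $g\in KF_n$, for which $C_g$ lies in an atom of $\alpha$, and let $b(\sigma_gv)$ be that atom. When \eqref{match} holds, we have $a|_T=b$, and $f_i$ vanishes at the remaining points $\sigma_gv$ with $g\in KF_n$. Lemma~\ref{info}(2) gives
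\[
\Prob\Big(\eqref{match}\text{ holds and }\sum_{g\in KF_n}f_i(\sigma_gv)>\lambda|F_n|\Big)\le\exp(-\lambda|F_n|).
\]
Summing over $\mathcal C_{k(v)}$ and averaging over $v$, we find
\[
\limsup_{i}\ \Prob\Big(\sum_{g\in KF_n}f_i(\sigma_gv)>\lambda|F_n|\text{ for all }n\in[p,q]\Big)\le\tau.
\]

This event defines an open subset of $[0,M]^G$, so the same bound holds for the limit process $f$. As $\tau$ is arbitrary, almost surely some $n\ge p$ satisfies $\sum_{g\in KF_n}f(g)\le\lambda|F_n|$. This holds for all $p$ and all admissible $\lambda$, which proves \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that the left-hand sides of \eqref{A1}--\eqref{A3} are positive. Take $K=\{e\}$ in Proposition~\ref{key}. By \eqref{kappa},
\[
\kappa h\le\esssup\ \liminf_nA_nf\le\sup_{x\in X}\hd(R(x),\U,\{F_n\}).
\]
Letting $h$ increase to the relevant entropy proves the three inequalities.

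\smallskip
We turn to optimality. Let $\kappa'>\kappa$. Choose a $\Sigma$-process $f$ with values in $[0,M]$, where $M\in\mathbb N$, and a number $t>0$ such that
\[
\esssup\ \liminf_nA_nf<t<\kappa'm,\qquad\text{where }m=\E f(e).
\]
Let $f_i$ be random functions defining $f$; we work along the corresponding subsequence. Choose $\eta>0$ and $L\in\mathbb N$ with
\begin{equation}\label{choice}
Lt<\kappa'\big(L(m-M\eta)-1\big).
\end{equation}
For each $j$ choose $q_j\ge j$ such that
\[
\Prob\big(A_nf\ge t\text{ for all }n\in[j,q_j]\big)<\eta2^{-j}/|F_j|.
\]

Let $Y$ be the subshift of all $y\in\{0,\dots,LM\}^G$ such that, for every $j\in\mathbb N$ and $h\in G$,
\begin{equation}\label{Ycond}
\sum_{g\in F_n}y(gh)\le Lt|F_n|\quad\text{for some }n\in[j,q_j].
\end{equation}
Put
\[
X=\{(y,x)\in Y\times\mathbb N^G:1\le x(g)\le2^{y(g)}\text{ for all }g\in G\}.
\]
Let $\pi$ be the projection onto $Y$, and let $\alpha$ be the partition by the symbol at $e$. By \eqref{Ycond}, each fibre is covered by at most $2^{Lt|F_n|}$ members of $\alpha^{F_n}$ for infinitely many $n$. Hence
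\begin{equation}\label{small}
\sup_{y\in Y}\hd(\pi^{-1}(y),\alpha,\{F_n\})\le Lt\log2.
\end{equation}

It remains to construct microstates. For $u:V_i\to\mathbb R$ write $A_nu(v)=|F_n|^{-1}\sum_{g\in F_n}u(\sigma_gv)$, and let
\[
D_{i,j}=\{v\in V_i:A_nf_i(v)\ge t\text{ for all }n\in[j,q_j]\}.
\]
The condition defining $D_{i,j}$ is closed in $[0,M]^G$. So there are integers $j_i\to\infty$ such that $\E|D_{i,j}|\le\eta2^{-j}|V_i|/|F_j|$ for all $j\le j_i$.

Define $y_i$ to be $0$ on the sets $\sigma_gD_{i,j}$ with $j\le j_i$ and $g\in F_j$, and to be $\lfloor Lf_i\rfloor$ elsewhere. The union of these sets has expected size at most $\eta|V_i|$. We may therefore fix outcomes for which
\begin{equation}\label{mean}
\liminf_i\frac1{|V_i|}\sum_{v\in V_i}y_i(v)\ge L(m-M\eta)-1.
\end{equation}
By construction,
\begin{equation}\label{finitecond}
\text{for all $v\in V_i$ and $j\le j_i$ there is $n\in[j,q_j]$ with }A_ny_i(v)\le Lt;
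\end{equation}
if $v\in D_{i,j}$, take $n=j$.

Fix a finite set $K\ni e$. Let $y^v(g)=y_i(\sigma_gv)$ for $g\in K$, and $y^v(g)=0$ otherwise. We claim that $y^v\in Y$ for all but $o(|V_i|)$ points $v$. Condition \eqref{Ycond} holds with $n=j$ if $M|K|\le t|F_j|$ or if $F_jh\cap K=\emptyset$. Only finitely many pairs $(j,h)$ remain. For these, and for all but $o(|V_i|)$ points $v$, we have
\[
y^v(gh)\le y_i(\sigma_g\sigma_hv)\qquad\text{for all }g\in\bigcup_{n\le q_j}F_n.
\]
So \eqref{finitecond}, applied at $\sigma_hv$, proves the claim.

To a function $z:V_i\to\mathbb N$ with $1\le z\le2^{y_i}$ we associate a map $\varphi_z:V_i\to X$ as follows. If $y^v\in Y$, put $\varphi_z(v)=(y^v,x^v)$, where $x^v(g)=z(\sigma_gv)$ for $g\in K$ and $x^v(g)=1$ otherwise. Send the remaining points $v$ to the constant configuration $(0,1)$.

Given $K'$ and $\delta$, all the maps $\varphi_z$ belong to $\Map(K',\delta,\sigma_i)$ once $K$, and then $i$, are large enough. They all have the same composition with $\pi$. By \eqref{mean}, counting the atoms of $\alpha^{V_i}$ which they meet gives
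\[
h_\Sigma(\alpha|\pi)\ge\big(L(m-M\eta)-1\big)\log2.
\]
Together with \eqref{choice} and \eqref{small}, this shows that \eqref{A3} fails for $\kappa'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
(1) The inequalities ``$\ge$'' in \eqref{amenable} hold along every F\o lner sequence; see \cite[Sections 3 and 5]{HZ}. For the converse take $V_i=F_i$, and let $\sigma_{i,g}$ be a permutation of $F_i$ which agrees with $v\mapsto gv$ on $F_i\cap g^{-1}F_i$.

For fixed $K$ and $\delta$ and all large $i$, every orbit map $v\mapsto vx$ is a microstate. Hence $h_{\mathrm{top}}(G,X|\pi)\le h_\Sigma(X|\pi)$ and $h^*(X,G)\le h^*_\Sigma(X)$. By the pointwise ergodic theorem for tempered F\o lner sequences \cite{Lin} we have $\kappa=1$, and Theorem~\ref{thmA} applies.

(2) Suppose that one of the two entropies is positive. Since countable sets have dimensional entropy zero, Proposition~\ref{key} gives a $\Sigma$-process $f$, with values in some $[0,M]$ and $\E f(e)>0$, such that $\liminf_nA_nf=0$ almost surely along \emph{every} sequence $\{F_n\}$. Let $\bar f$ be the conditional expectation of $f(e)$ given the invariant sets.

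Take a symmetric probability measure $\mu$ on $G$ with full support and $\mu(e)\ge1/2$. By the spectral theorem, $\sum_g\mu^{*k}(g)f(g)\to\bar f$ in $L^2$ and $\sup_g\mu^{*k}(g)\to0$ as $k\to\infty$. Fix $n$ and sample $g_1,\dots,g_n$ independently from $\mu^{*k}$. For large $k$ these elements are distinct with probability close to $1$, and the expected value of
\[
\Big\|\frac1n\sum_{j=1}^nf(g_j)-\bar f\Big\|_2^2
\]
is at most $2M^2/n$. So there are sets $F_n$ of size $n$ with $A_nf\to\bar f$ in $L^2$, and almost surely along a subsequence. This forces $\bar f=0$, which contradicts $\E f(e)>0$.

Finally, $\pi$ carries sufficiently accurate microstates of $X$ to microstates of $Y$. For open covers $\U$ of $X$ and $\V$ of $Y$ this gives
\[
h_\Sigma(\U|\{X\})\le h_\Sigma(\V|\{Y\})+h_\Sigma(\U|\pi^{-1}\V).
\]
Thus $h_\Sigma(X|\pi)\le0$ implies $h_\Sigma(X)\le h_\Sigma(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

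Let $G$ be free of rank $r\ge2$, and let $s_n$ denote averaging over the sphere of radius $n$. We use the following theorem of Nevo and Stein \cite{NS} (see also \cite{Buf}): in every probability-preserving action of $G$, and for every bounded measurable function $u$, the averages $s_{2n}u$ converge almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $f$ be a $\Sigma$-process, and let $u=f(e)$, viewed as a function on $[0,M]^G$. Put $\theta=1/(2r)$, $u_0=\lim_ns_{2n}u$ and $u_1=s_1u_0$. We have
\[
s_1s_{2n}=\theta s_{2n-1}+(1-\theta)s_{2n+1}.
\]
Hence the finite quantity $\Delta=\limsup_n|s_{2n+1}u-u_1|$ satisfies $(1-\theta)\Delta\le\theta\Delta$ almost surely. As $\theta<1/2$, it follows that $s_{2n+1}u\to u_1$.

The proportion of elements of $B_n$ whose length has the same parity as $n$ tends to $1-\theta$. So the averages of $u$ over $B_n$ tend to
\[
(1-\theta)u_0+\theta u_1\ \text{ along even $n$},\qquad \theta u_0+(1-\theta)u_1\ \text{ along odd $n$}.
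\]
Both $u_0$ and $u_1$ are non-negative and have mean $\E f(e)$. The first limit therefore shows that $\kappa(\Sigma,\{B_{2n}\})=1$. Both limits are at least $\theta(u_0+u_1)$, which has mean $\E f(e)/r$. Thus $\kappa(\Sigma,\{B_n\})\ge1/r$.

Let $X$ be a subshift and $\alpha$ the partition by the symbol at $e$. A set of diameter $\exp(-|B_n|)$ lies in one member of $\alpha^{B_n}$, and every such member has at most this diameter. Hence $\dim_HX=\hd(X,\alpha,\{B_n\})$. Applying \eqref{A3} to the map onto a point gives $h_\Sigma(X)\le r\dim_HX$.

For sharpness, let $X\subset\{0,1,2\}^G$ consist of the configurations in which every edge of the Cayley tree has exactly one endpoint labelled $0$. This subshift of finite type is the union of two sets, according to the parity of the words carrying the non-zero symbols. Along radii of the opposite parity, each of these sets is covered by $2^{(\theta+o(1))|B_n|}$ members of $\alpha^{B_n}$. Hence $\dim_HX\le(\log2)/(2r)$.

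Let $\Sigma$ be given by a decreasing sequence of finite-index normal subgroups with trivial intersection, all contained in the subgroup of words of even length. Each $V_i$ then splits into two halves which the generators interchange. Label one half by $0$ and the other arbitrarily by $1$ and $2$. Each such labelling $z$ gives an exactly equivariant microstate $v\mapsto(z(\sigma_gv))_{g\in G}$. Therefore
\[
\tfrac12\log2\le h_\Sigma(X)\le r\dim_HX\le\tfrac12\log2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Let $R$, $h>0$ and $f$ be as in Proposition~\ref{key}, with $f$ taking values in $[0,M]$. Suppose that $\lambda=\sup_x\hd(R(x),\{F_n\})$ is finite, and fix $\rho>0$. By Kesten's theorem \cite{Kes}, non-amenability provides a probability measure $\mu$ with finite support $K$ such that
\[
\|\mu*\xi\|_2\le\rho\|\xi\|_2\qquad\text{for all }\xi\in\ell^2(G).
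\]
Put $f'(g)=\sum_k\mu(k)f(kg)$. This is a $\Sigma$-process, defined by the functions $\sum_k\mu(k)f_i\circ\sigma_k$, and $\E f'(e)\ge h$.

The function $\xi_n=\mu*1_{F_n}$ is supported on $KF_n$, and $\|\xi_n\|_2^2\le\rho^2|F_n|$. Pointwise we have $\xi_n\le\rho1_{KF_n}+\xi_n^2/\rho$. Consequently
\[
\sum_{g\in F_n}f'(g)=\sum_{g\in G}\xi_n(g)f(g)\le\rho\sum_{g\in KF_n}f(g)+\rho M|F_n|.
\]
By \eqref{keyineq}, $\liminf_nA_nf'\le\rho(\lambda+M)$ almost surely. Hence $\kappa h\le\rho(\lambda+M)$, which is false for small $\rho$. So $\lambda=\infty$, both for $R_\pi$ and for every $R_\varepsilon$.

\smallskip
(2) Let $Z=\{0,1\}^G$. Since $G$ is not amenable, there is a compact metric $G$-space $W$ with no invariant probability measure. Adjoin an isolated fixed point $\infty$, and consider the projections
\[
\pi_1:Z\sqcup\{\infty\}\to\{\mathrm{pt}\}\sqcup\{\infty\},\qquad
\pi_2:(W\times Z)\sqcup\{\infty\}\to W\sqcup\{\infty\}.
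\]
Give $W\times Z$ the maximum metric. Up to Bowen isometry, the fibres of each map are $Z$ and a point. Clearly $h_\Sigma(X_1|\pi_1)\ge\log2$.

Limits of empirical measures of increasingly accurate microstates are invariant, and the only invariant probability measure on $X_2$ is the point mass at $\infty$. So, for every $\eta>0$, all sufficiently accurate microstates of $X_2$ equal $\infty$ outside at most $\eta|V_i|$ points. For any open cover $\U$, they are covered by at most
\[
\sum_{k\le\eta|V_i|}\binom{|V_i|}{k}|\U|^k
\]
members of $\U^{V_i}$. Letting $\eta\to0$ gives $h_\Sigma(X_2|\pi_2)\le0$, and the constant microstate gives equality.

\smallskip
(3) Lubotzky, Phillips and Sarnak \cite{LPS} constructed finite $6$-regular Cayley graphs, on three generators and their inverses, with girth tending to infinity and all adjacency eigenvalues at least $-2\sqrt5$. These define a sofic approximation $\Sigma$ of the free group $G$ of rank $3$.

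Let $X_1$ be the union of the full shifts over the three disjoint alphabets
\[
\{+\}\times\{1,2,3\},\qquad\{-\}\times\{1,2,3\},\qquad\{4,5\}.
\]
Then $h_\Sigma(X_1)\ge\log3$. Let $\Theta$ reverse the sign, where there is one, at every word of odd length, and put $X_2=\Theta X_1$. This is the subshift of finite type in which either all symbols lie in $\{4,5\}$, or all symbols are signed and the signs alternate along edges.

The map $\Theta$ preserves the set of coordinates at which two configurations differ. It is therefore a Bowen isometry for the metric used in Theorem~\ref{thmB}.

Let $\varphi$ be a microstate of $X_2$. Let $u(v)\in\{0,1,-1\}$ be the sign of the symbol of $\varphi(v)$ at $e$, with $u(v)=0$ if that symbol is unsigned. Given $\eta>0$, if $\varphi$ is accurate enough, then for each generator $s$ and its inverse we have $u(\sigma_sv)=-u(v)$ outside at most $\eta|V_i|$ points. The adjacency operator $\mathsf A$ thus satisfies
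\[
-2\sqrt5\,\|u\|_2^2\le\langle\mathsf Au,u\rangle\le-6\|u\|_2^2+12\eta|V_i|.
\]
So at most $8\eta|V_i|$ points carry a signed symbol. Counting the possible symbols and letting $\eta\to0$ gives $h_\Sigma(X_2)\le\log2$. Equality holds because $\{4,5\}^G\subset X_2$.
\end{proof}

\end{document}
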